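# Discontinuity of the Lyapunov exponent for analytic cocycles over the skew-shift.

Claude

*Autonomous unpublished manuscript*

## 1 Introduction.

This paper concerns the dependence of the Lyapunov exponent on an analytic cocycle over the skew-shift

$$T_\omega(x,y)=(x+\omega,\,y+x),\qquad (x,y)\in\mathbb T^2 .$$

For a continuous $\mathcal A:\mathbb T^2\to GL_d(\mathbb C)$ put

$$\mathcal A_N=\prod_{j=N-1}^{0}\mathcal A\circ T_\omega^j,\qquad L(\omega,\mathcal A)=\inf_N\frac1N\int\log\|\mathcal A_N\|\,dx\,dy .$$

If $\mathcal A$ depends only on $x$, this is the usual exponent over the rotation by $\omega$. Let $\|\cdot\|_\rho$ be the supremum norm on $|\operatorname{Im}x|,|\operatorname{Im}y|\le\rho$. Let $\beta(\omega)=\limsup q_n^{-1}\log q_{n+1}$, where $p_n/q_n$ are the convergents of $\omega$.

Call a real analytic $A:\mathbb T\to SL_2(\mathbb R)$ *admissible* for an irrational $\omega$ if $L(\omega,A)>0$ and either $A$ is not homotopic to a constant, or

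$$A(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}\tag{1.1}$$

with $E$ in the spectrum of $(H\psi)(n)=\psi(n+1)+\psi(n-1)+v(n\omega)\psi(n)$.

We prove the following.

**THEOREM 1** *Let $\omega$ be irrational, and let $A$ be admissible and holomorphic near $|\operatorname{Im}x|\le\rho$. Let $1<\mu<e^{L(\omega,A)}$ and $\mathcal A(x,y)=\operatorname{diag}(A(x),\mu I_4)$. Then*

- *there are irrational $\omega_n\to\omega$ and analytic $\mathcal A^{(n)}:\mathbb T^2\to GL_6(\mathbb C)$ such that $\|\mathcal A^{(n)}-\mathcal A\|_\rho\to0$ and*
$$\limsup_n L(\omega_n,\mathcal A^{(n)})\le\tfrac12\big(L(\omega,A)+\log\mu\big)<L(\omega,\mathcal A);\tag{1.2}$$

- *if $\beta(\omega)>15\log\max_{\mathbb T}\|A\|$, one can take $\omega_n=\omega$ for all $n$.*

**Remark.** If $A$ is a trigonometric polynomial, so are the $\mathcal A^{(n)}$, and they converge for every $\rho$.

Over rotations the situation is the opposite. Bourgain and Jitomirskaya [7] proved that the exponent of (1.1) is continuous in $E$, and jointly continuous in $(E,\omega)$ at every irrational $\omega$. Bourgain [5] extended this to several frequencies. Avila, Jitomirskaya and Sadel [1] extended it to analytic one-frequency cocycles of any dimension. The known discontinuities over irrational rotations need non-analytic cocycles: continuous [4, 8], smooth [17], or Gevrey [9, 18].

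For the skew-shift, continuity was proved by Bourgain, Goldstein and Schlag [6] at large coupling and under an arithmetic condition. Further large coupling results are in [15, 16]. The a priori large deviation estimate on which [7] rests is not available for this map, as discussed in [10], and the difficulty of the continuity question is noted in [12]. Whether the theorems of [1, 7] hold over the skew-shift has, to our knowledge, remained open. Theorem 1 shows that in the generality of [1] they do not.

**COROLLARY 2** *For analytic $GL_6(\mathbb C)$ cocycles over the skew-shift, joint continuity of $L$ fails at every irrational frequency. If $\beta(\omega)>0$, then $L(\omega,\cdot)$ is discontinuous at a trigonometric polynomial of degree one.*

**Proof:** Let $A(x)=R_{2\pi x}\operatorname{diag}(\lambda,\lambda^{-1})$, where $R_t$ is rotation by $t$ and $\lambda>1$. This cocycle is not homotopic to a constant, and $L(\omega,A)\ge\log\frac{\lambda+\lambda^{-1}}2>0$ by Herman [11]. Since $\|A\|=\lambda$, the second part of Theorem 1 applies when $15\log\lambda<\beta(\omega)$. ∎

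The frequencies with $\beta(\omega)>0$ form a residual set. Neither complex coefficients nor the dimension of the torus are essential.

**COROLLARY 3** *Both discontinuities occur for real analytic $SL_{12}(\mathbb R)$ cocycles. They occur over $(x_1,\dots,x_m)\mapsto(x_1+\omega,x_2+x_1,\dots,x_m+x_{m-1})$ for every $m\ge2$.*

**Proof:** Regard $\mathbb C^6$ as $\mathbb R^{12}$. This preserves $L$ and analytic convergence. The real determinants converge to the constant $\mu^8$, so dividing by their twelfth roots preserves the drop in (1.2). The map on $\mathbb T^m$ has $T_\omega$ as a factor. ∎

We know of no earlier discontinuity of the exponent within the analytic class over an analytic, area-preserving, strictly ergodic map. Our argument does not cover $2\times2$ cocycles, and it says nothing about a fixed frequency with $\beta(\omega)=0$.

The proof starts from the treatment of Liouville scales in [7]. When $\theta=q\omega-p$ is very small, a long product consists of blocks of length $q$ that change very slowly. In [7] the avalanche principle controls such a product, apart from a set of phases that is exponentially small in $q$ and is discarded. We keep this decomposition but work inside the discarded set. There the block of $A$ is elliptic, so for a while the constant $\mu$ grows faster than $A$.

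Over the skew-shift, conjugating by $e^{2\pi iKy}$ multiplies a constant block by $e^{2\pi iKx}$ and leaves the exponent unchanged. For large $K$ this lets an analytic perturbation act on a tiny arc of phases. With three such perturbations we send a copy of the solution through the constant blocks, and return it so that it cancels the original. The angle hypothesis of the avalanche principle then fails once in every $1/\theta$ steps, for every starting phase.

Exchanging directions along an orbit segment without domination is the idea of Mañé and Bochi [4]. Prescribing connection matrices of a difference equation, and recovering its coefficients from a Riemann–Hilbert problem, goes back to Birkhoff [3]. We use a $\bar\partial$ form of that method.

Section 2 solves a difference equation with slowly varying coefficients. Section 3 constructs the perturbation. Section 4 estimates its exponent and proves Theorem 1.

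We write $e(x)=e^{2\pi ix}$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute in Section 2, and later depend only on the numbers $b,\rho_0,\mu$ fixed in Section 3.

## 2 Local solutions.

For $f$ on the cylinder $\mathbb C/\mathbb Z$, bounded and supported in $|\operatorname{Im}x|\le H$, let

$$\mathcal Kf(x)=\iint_{\mathbb C/\mathbb Z}\cot\pi(x-w)\,f(w)\,d\operatorname{Re}w\,d\operatorname{Im}w .$$

Then

$$\bar\partial\mathcal Kf=f,\qquad \|\mathcal Kf\|_\infty\le C(1+H)\|f\|_\infty .\tag{2.1}$$

**LEMMA 4** *Let $W$ be a smooth matrix function on $\mathbb C/\mathbb Z$, supported in $|\operatorname{Im}x|\le H$, with $(1+H)\|W\|_\infty$ sufficiently small. Then there is a smooth $P$ on $\mathbb C/\mathbb Z$ with*

$$\bar\partial P=PW,\qquad \|P-I\|_\infty\le C(1+H)\|W\|_\infty .$$

*The same holds for the equation $\bar\partial P=WP$.*

**Proof.** By (2.1), the map $P\mapsto I+\mathcal K(PW)$ is a contraction on bounded continuous functions. Its fixed point is smooth by elliptic regularity. The other equation is treated in the same way. ∎

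The first half of the next proof is a version of Neishtadt's embedding of an analytic map in a flow with exponentially small error [14]; see also [13]. Put $B_0=\operatorname{diag}(i,-i)$.

**LEMMA 5** *There are $c_0,R_0>0$ with the following property. Let $\theta>0$ and $R/\theta\ge R_0$. Let $B$ be holomorphic on $|x|<2R$, with $\|B-B_0\|\le c_0$. Then there is a holomorphic invertible $Y$ on $|x|<c_0R$ such that*

$$Y(x+\theta)=B(x)Y(x),\qquad \|Y(x)^{\pm1}\|\le2e^{2|x|/\theta},\tag{2.2}$$

*the equation holding whenever $x$ and $x+\theta$ lie in this disc.*

**Proof.** Rescale so that $\theta=1$. Consider the Banach algebra of matrix power series $F=\sum F_jx^j$ with the norm $|F|=\sum\|F_j\|R^j$. By Cauchy's estimates, $|B-B_0|\le2c_0$.

There is an absolute $\delta_0>0$ such that the principal logarithm is defined and continuous on $|F-B_0|\le\delta_0$, and satisfies $|\log F|\le2$ there. This follows from the functional calculus, since $|\log B_0|=\pi/2$.

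Let $M=\lfloor aR\rfloor$, with $a$ a small absolute constant. Let $\mathcal G$ be the set of matrix polynomials $G$ of degree at most $M$ with $|G|\le2$. For $G\in\mathcal G$ and $0\le s\le1$,

$$|G(\cdot+s)-G|\le2\big((1+R^{-1})^M-1\big)\le Ca .$$

Let $Y_G'=GY_G$ with $Y_G(0)=I$, and let $\Phi_G(x)=Y_G(x+1)Y_G(x)^{-1}$. Thus $\Phi_G$ is the value at $s=1$ of the solution of $\partial_sU=G(\cdot+s)U$, $U(0)=I$. Gronwall's inequality gives $|\Phi_G-\exp G|\le Ca$.

Fix $a$ so that this bound is at most $\delta_0/2$, and take $c_0\le\delta_0/4$. If $\Pi$ denotes truncation at degree $M$, then

$$G\mapsto\Pi\log(B-\Phi_G+\exp G)$$

maps $\mathcal G$ continuously into itself. By Brouwer's theorem it has a fixed point $G$. Exponentiating the fixed point equation modulo $x^{M+1}$, we find $\Phi_G\equiv B$ modulo $x^{M+1}$. Therefore

$$\|\Phi_G(x)-B(x)\|\le C2^{-M}\qquad(|x|\le R/2).$$

Also $\|Y_G(x)^{\pm1}\|\le e^{2|x|}$ for $|x|\le R$. Define a holomorphic $F$ by

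$$B(x)Y_G(x)=Y_G(x+1)(I+F(x)),$$

and put $r=c_0R$. If $c_0$ is small compared with $a$, and $R$ is large, then

$$\|F(x)\|\le C2^{-M}e^{4|x|}\le e^{-cR}\qquad(|x|\le5r).$$

It remains to remove this error. Let $\kappa$ be a smooth cutoff equal to $1$ on $|x|\le3r$, supported in $|x|\le4r$, with $|\nabla\kappa|\le1$. Set

$$Z(x)=(I+\kappa F)(x-1)\,(I+\kappa F)(x-2)\cdots .$$

At most $8r+1$ factors differ from $I$, so $\|Z-I\|+\|\bar\partial Z\|\le Cre^{-cR}$.

On the square $|\operatorname{Re}x|,|\operatorname{Im}x|<2r$ we have $Z(x+1)=(I+F(x))Z(x)$. As $F$ is holomorphic, $W=Z^{-1}\bar\partial Z$ satisfies $W(x+1)=W(x)$ there. Extend $W$ periodically from the square, and multiply it by a cutoff in $\operatorname{Im}x$ equal to $1$ for $|\operatorname{Im}x|\le r$.

Lemma 4 gives a $1$-periodic $P$ with $\bar\partial P=-WP$ and $\|P-I\|\le Cr^2e^{-cR}$. Then $ZP$ is holomorphic on $|x|<r$, and $Y=Y_GZP$ satisfies (2.2). ∎

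## 3 Construction of the perturbation.

Fix $b,\rho_0>0$ and $1<\mu<e^b$. Let $A:\mathbb T\to SL_2(\mathbb R)$ be holomorphic with $\|A\|\le e^b$ on $|\operatorname{Im}x|\le\rho_0$. Let $p/q$ be a reduced fraction and $\omega$ an irrational number. We assume

$$0<\theta:=q\omega-p\le e^{-15bq},\tag{3.1}$$

$$\operatorname{tr}B_*=0,\quad\text{where } B_*=\prod_{j=q-1}^{0}A(x_0+jp/q),\ \text{ for some } x_0\in\mathbb T.\tag{3.2}$$

Throughout, $q$ is large in terms of $b,\rho_0,\mu$. The notation $o(\cdot)$ refers to $q\to\infty$ and is uniform in all other data. For a function $F$ of $x$, we write $F_n(x)=F(x+(n-1)\omega)\cdots F(x)$.

Put

$$Q=1/\theta,\qquad K=\lceil e^{9bq}\rceil,\qquad k=Kq,$$

and choose $\ell\in k^{-1}\mathbb Z$ with $e^{-4bq}\le\ell\le2e^{-4bq}$. Then

$$q\ell=o(1),\qquad k\ell^2\ge e^{bq},\qquad q^2/k=o(\ell),\qquad k+\log Q=o(\ell Q).\tag{3.3}$$

We will perturb the one-frequency cocycle

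$$D(x)=\operatorname{diag}\big(A(x),\ \mu e(Kx)I_2,\ \mu e(-Kx)I_2\big).\tag{3.4}$$

Label its three blocks $0,+,-$. Move the origin of the variable $x$ to $x_0$; this only adds real constants to the phases in (3.4). With $B=A_q$ and some real $\varphi$,

$$D_q(x)=\operatorname{diag}\big(B(x),\ \mu^qe(kx+\varphi)I_2,\ \mu^qe(-kx-\varphi)I_2\big).$$

Let $\Delta$ be the disc $|x|<3\ell$. The discs $\Delta+j\omega$, $0\le j<q$, are disjoint in $\mathbb C/\mathbb Z$, and $\Delta+q\omega=\Delta+\theta$.

Choose $a_2\in[0,1/k)$ with $k\theta/2-ka_2\equiv\varphi\pmod 1$. Put $a_1=a_2-\ell$ and $a_3=a_2+\ell$. Since $k\ell\in\mathbb Z$, the functions

$$\chi_\nu(x)=e\big(kQ(x-a_\nu)^2/2\big),\qquad\nu=1,2,3,$$

satisfy

$$\chi_\nu(x+\theta)=e(kx+\varphi)\chi_\nu(x),\qquad \chi_1\chi_3\chi_2^{-2}=e(kQ\ell^2).\tag{3.5}$$

With $(s_1,s_2,s_3)=(1,-1,1)$, define three thin diagonal bands

$$\Sigma_\nu=\{a_\nu+\sigma+ih:\ |h|\le\ell/4,\ |\sigma-s_\nu h|\le\theta\}.$$

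They are disjoint and lie in $|x|<2\ell$.

**LEMMA 6** *There are holomorphic $6\times6$ matrix functions $\mathcal N_1,\mathcal N_2,\mathcal N_3$ on $\Delta$, with $\mathcal N_\nu^2=0$, such that*

$$\mathcal N_\nu(x+\theta)D_q(x)=D_q(x)\mathcal N_\nu(x)\qquad(x,\,x+\theta\in\Delta),\tag{3.6}$$

$$\|\mathcal N_\nu(x)\|\le\exp\big(-3\ell Q-\pi kQ(\operatorname{Im}x)^2\big)\qquad(x\in\Sigma_\nu),\tag{3.7}$$

*and the $(0,0)$ block of*

$$V=(I+\mathcal N_3)(I+\mathcal N_2)(I+\mathcal N_1)$$

*vanishes identically.*

**Proof.** By (3.2), $B_*^2=-I$. So $B_*$ is unitary for the norm $(|u|^2+|B_*u|^2)^{1/2}$, with eigenvalues $\pm i$. Hence $S^{-1}B_*S=B_0$ for some $S$ with $\|S\|\le1$ and $\|S^{-1}\|\le2e^{bq}$.

Let $R=e^{-3bq}$. For $|x|<2R$, comparing the factors one at a time gives $\|B(x)-B_*\|\le Cqe^{bq}R$. Thus

$$\|S^{-1}B(x)S-B_0\|\le Cqe^{-bq}\le c_0 .$$

Since $3\ell<c_0R$, we can apply Lemma 5 and multiply its solution on the left by $S$. We obtain a holomorphic $Y$ on $\Delta$ with

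$$Y(x+\theta)=B(x)Y(x),\qquad\|Y^{\pm1}\|\le e^{7\ell Q}.\tag{3.8}$$

Put $g(x)=\mu^{qQx}$ and $\delta=g(2\ell)^{-1/3}$. Define

$$N_1=\delta\,g(x-a_1)\,\chi_1Y^{-1},\qquad N_2=-\delta\,e(-kQ\ell^2)\,\chi_2^{-2}I_2,\qquad N_3=\delta\,g(a_3-x)\,\chi_3Y .$$

Let $\mathcal N_\nu$ have $N_\nu$ as its only nonzero block, placed so that $N_1$ maps block $0$ to $+$, $N_2$ maps $+$ to $-$, and $N_3$ maps $-$ to $0$. Then $\mathcal N_\nu^2=0$. Equation (3.6) follows from (3.5), (3.8) and $g(x+\theta)=\mu^qg(x)$.

The $(0,0)$ block of $V$ is $I+N_3N_2N_1$. By (3.5),

$$N_3N_2N_1=-\delta^3g(2\ell)I=-I,$$

so this block is zero.

For (3.7), write $x=a_\nu+\sigma+ih\in\Sigma_\nu$. We have $|\chi_\nu(x)|=e^{-2\pi kQ\sigma h}$ and $s_\nu\sigma h\ge h^2-\theta|h|$. So each of $|\chi_1|$, $|\chi_2^{-2}|$, $|\chi_3|$ is at most $\exp(-2\pi kQh^2+4\pi k)$ on its own band.

The factors involving $g$ are at most $\exp(bqQ|h|+bq)$, and $bq|h|\le\pi kh^2+b^2q^2/k$. By (3.3) and (3.8),

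$$\|N_\nu(x)\|\le\delta\exp\big(7\ell Q+o(\ell Q)-\pi kQh^2\big).$$

Finally $\delta=\exp(-\frac23q\ell Q\log\mu)$, which gives (3.7) for large $q$. ∎

We next insert the three factors of $V$ into $D$ by a smooth perturbation. Fix a smooth $\tau:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $x=a_\nu+\sigma+ih$ put

$$t_\nu(x)=\tau\big(Q(\sigma-s_\nu h)\big).$$

Let $\kappa=\kappa(h)\in[0,1]$ be smooth, equal to $1$ for $|h|\le\ell/8$ and to $0$ for $|h|\ge\ell/4$, with $|\kappa'|\le C/\ell$. On $\Delta$ set

$$J(x)=I+\sum_\nu\kappa\,\big(t_\nu(x+\theta)-t_\nu(x)\big)\,\mathcal N_\nu(x).\tag{3.9}$$

The term with index $\nu$ is supported in $\Sigma_\nu$. Extend $J$ by $I$ to the cylinder, and put $D^\sharp=DJ$.

The cocycle $D^\sharp$ is not analytic. The next lemma shows that it is conjugate to an analytic one, up to an error far smaller than the perturbation.

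**LEMMA 7** *There is a smooth $P$ on $\mathbb C/\mathbb Z$ with $\|P-I\|\le\frac12$, and a holomorphic $1$-periodic $\widetilde D$ on the strip where $A$ is holomorphic, such that on this strip*

$$\|\widetilde D(x)-P(x+\omega)D^\sharp(x)P(x)^{-1}\|\le Ce^{-q^2Q},\tag{3.10}$$

$$\|\widetilde D(x)-D(x)\|\le Ce^{-2\ell Q}\|D(x)\| .\tag{3.11}$$

**Proof.** Let $w_\nu=\kappa\,\bar\partial t_\nu$. Both $w_\nu(x)$ and $w_\nu(x+\theta)$ vanish for $x\notin\Sigma_\nu$, and $|w_\nu|\le CQ$. For $x\in\Delta$ define

$$W(x)=-\sum_\nu w_\nu(x)\,\mathcal N_\nu(x),$$

$$W(x+j\omega)=-\sum_\nu w_\nu(x+\theta)\,D_j(x)\mathcal N_\nu(x)D_j(x)^{-1}\qquad(1\le j<q).\tag{3.12}$$

Put $W=0$ elsewhere on the cylinder. On $\Delta$ we have $\|D_j^{\pm1}\|\le e^{bq+k}$ for $j\le q$. So (3.3) and (3.7) give

$$\|W\|_\infty\le e^{-2\ell Q},\qquad\|J-I\|_\infty\le e^{-2\ell Q}.\tag{3.13}$$

Consider

$$\mathcal E(x)=\bar\partial D^\sharp(x)+W(x+\omega)D^\sharp(x)-D^\sharp(x)W(x).$$

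By (3.6), formula (3.12) remains valid for $j=q$. Hence $W(x+\omega)D(x)=D(x)W(x)$ off $\Delta$, and $\mathcal E=0$ there.

On $\Sigma_\nu$ we have $\mathcal N_\nu J=J\mathcal N_\nu=\mathcal N_\nu$. Therefore, on $\Delta$,

$$W(x+\omega)D^\sharp(x)-D^\sharp(x)W(x)=-D(x)\sum_\nu\big(w_\nu(x+\theta)-w_\nu(x)\big)\mathcal N_\nu(x).$$

Since $D$ and $\mathcal N_\nu$ are holomorphic, this cancels the terms of $\bar\partial D^\sharp$ in which the derivative falls on $t_\nu$. What remains is

$$\mathcal E(x)=D(x)\sum_\nu(\bar\partial\kappa)\,\big(t_\nu(x+\theta)-t_\nu(x)\big)\,\mathcal N_\nu(x).$$

This is supported at the ends of the bands, where $|\operatorname{Im}x|\ge\ell/8$. By (3.3) and (3.7),

$$\|\mathcal E\|_\infty\le\exp(-\pi k\ell^2Q/64)\le e^{-q^2Q}.$$

Lemma 4 gives $P$ with $\bar\partial P=PW$ and $\|P-I\|\le Ce^{-2\ell Q}$. Put $\widehat D(x)=P(x+\omega)D^\sharp(x)P(x)^{-1}$. Then

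$$\bar\partial\widehat D(x)=P(x+\omega)\,\mathcal E(x)\,P(x)^{-1}.$$

This is supported in $\Delta$ and bounded by $Ce^{-q^2Q}$. By (2.1),

$$\widetilde D=\widehat D-\mathcal K(\bar\partial\widehat D)$$

is holomorphic and satisfies (3.10). Estimate (3.11) follows from (3.10), (3.13), the bound on $P-I$, and $\|D\|\ge1$. ∎

## 4 Proof of Theorem 1.

We keep the assumptions and notation of Section 3. From now on $x$ is real, except where a strip is mentioned.

**LEMMA 8** *Let $\log\mu\le L'\le b$, and suppose that*

$$\|A_n(x)\|\le e^{nL'}\qquad\text{for all }x\in\mathbb T,\ n\ge Q/2.\tag{4.1}$$

*Then $L(\omega,\widetilde D)\le\frac12(L'+\log\mu)+o(1)$.*

**Proof.** Let $\mathcal I=[-2\ell,-2\ell+\theta)$. By (3.1), $p/q$ is a convergent of $\omega$. If $q'$ is the next denominator, then $q'<Q<q'+q$. The first return time $n(x)$ of the rotation to an interval of length $\theta$ is $q'$ or $q'+q$. Thus

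$$|n(x)-Q|<q\qquad(x\in\mathcal I).\tag{4.2}$$

Let $x\in\mathcal I$ and $n_1=\lceil4\ell Q\rceil$. By (3.3), $qn_1=o(Q)$. During the first $qn_1$ steps the orbit of $x$ meets $\Delta$ exactly at the points $x+j\theta$, $0\le j<n_1$. It passes $a_1,a_2,a_3$ in that order.

Use (3.6) to move each factor $J(x+j\theta)$ to the right of all the factors $D_q$. This replaces $\mathcal N_\nu(x+j\theta)$ by $\mathcal N_\nu(x)$. For each $\nu$ the coefficients in (3.9) telescope to $1$, and $\mathcal N_\nu^2=0$. Hence

$$D^\sharp_{qn_1}(x)=D_{qn_1}(x)V(x).$$

On the real line $\|D^{\pm1}\|\le e^b$ and $\|D^\sharp\|\le2e^b$. It follows that $\|V(x)\|\le e^{o(Q)}$.

Every real point where $J\ne I$ has the form $x'+j\theta$, with $x'\in\mathcal I$ and $0\le j<n_1$. It is therefore reached $jq$ steps after a visit to $\mathcal I$. So the orbit of $x$ meets no further such point before time $n(x)$, and

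$$D^\sharp_{n(x)}(x)=D_{n(x)}(x)V(x).\tag{4.3}$$

Let $\Pi_0$ be the projection on block $0$, and let $\Pi_1=I-\Pi_0$. Both commute with $D$. By (4.1) and Lemma 6,

$$\|D_{n(x)}\Pi_0\|\le e^{n(x)L'},\qquad\|D_{n(x)}\Pi_1\|=\mu^{n(x)},\qquad\Pi_0V\Pi_0=0 .$$

Take a product of $m$ consecutive returns (4.3), and insert $\Pi_0+\Pi_1$ next to each factor $D_{n(x)}$. Of the $2^m$ resulting terms, those containing $\Pi_0$ in two consecutive returns vanish. In each of the others, $\Pi_0$ occurs at most $(m+1)/2$ times. By (4.2), the product has norm at most

$$\exp\Big(mQ\big(\tfrac12(L'+\log\mu)+o(1)\big)+CQ\Big).$$

Put $N=\lfloor qQ\rfloor$. Any orbit segment of length $N$ consists of at most $N/(Q-q)$ complete returns and two pieces of length at most $2Q$. Consequently

$$\sup_x\|D^\sharp_N(x)\|\le\exp\Big(N\big(\tfrac12(L'+\log\mu)+o(1)\big)\Big).$$

On the real line $\widetilde D$ and $P(\cdot+\omega)D^\sharp P^{-1}$ are bounded by $C$. So (3.10) gives

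$$\|\widetilde D_N(x)-P(x+N\omega)D_N^\sharp(x)P(x)^{-1}\|\le Ne^{CN-q^2Q}\le1 .$$

The lemma follows, since $L(\omega,\widetilde D)\le N^{-1}\sup_x\log\|\widetilde D_N(x)\|$. ∎

So far the base has been a rotation. The cocycles $D$ do not converge as $q\to\infty$, so there is no conflict with [1]. We now use the skew-shift to remove the large frequency $K$.

Return to the original variable $x$, and put

$$G(y)=\operatorname{diag}\big(I_2,\ e(Ky)I_2,\ e(-Ky)I_2\big),\qquad\widetilde{\mathcal A}(x,y)=G(y+x)^{-1}\widetilde D(x)G(y).$$

If $y_N$ is the second coordinate of $T_\omega^N(x,y)$, then

$$\widetilde{\mathcal A}_N(x,y)=G(y_N)^{-1}\widetilde D_N(x)G(y).$$

As $G$ is unitary on $\mathbb T$, we get $L(\omega,\widetilde{\mathcal A})=L(\omega,\widetilde D)$. On the other hand,

$$G(y+x)^{-1}D(x)G(y)=\operatorname{diag}(A(x),\mu I_4).$$

By (3.11), for every $\rho$ such that $A$ is holomorphic near $|\operatorname{Im}x|\le\rho$,

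$$\|\widetilde{\mathcal A}-\operatorname{diag}(A,\mu I_4)\|_\rho\le C\|A\|_\rho\,e^{8\pi K\rho-2\ell Q}.$$

Here $K=o(\ell Q)$ and $\ell Q\ge e^{11bq}$. We have proved:

**PROPOSITION 9** *Assume (3.1), (3.2) and (4.1), with $\log\mu\le L'\le b$. Let $A$ be holomorphic near $|\operatorname{Im}x|\le\rho$, and let $q$ be large in terms of $b,\rho_0,\mu,\rho$. Then there is an analytic $\widetilde{\mathcal A}$ on $\mathbb T^2$ with*

$$\|\widetilde{\mathcal A}-\operatorname{diag}(A,\mu I_4)\|_\rho\le\|A\|_\rho\exp(-e^{11bq}),\qquad L(\omega,\widetilde{\mathcal A})\le\tfrac12(L'+\log\mu)+o(1).$$

The construction does not depend on $\rho$. If $A$ is a trigonometric polynomial, (3.11) shows that $\widetilde D$ is entire, periodic and of exponential type. It is then a trigonometric polynomial, and so is $\widetilde{\mathcal A}$. This accounts for the Remark in Section 1.

We now prove Theorem 1. Let $\omega,A,\mu$ be as in its statement, and write $L=L(\omega,A)$. Clearly $L(\omega,\mathcal A)=\max(L,\log\mu)=L$. Choose $b>\log\max_{\mathbb T}\|A\|$, and then $0<\rho_0\le\rho$ with $\|A\|<e^b$ on $|\operatorname{Im}x|\le\rho_0$. Note that $\log\mu<L<b$.

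We first find $SL_2(\mathbb R)$ cocycles $A^{(n)}$, with $\|A^{(n)}-A\|_\rho\to0$, that satisfy (3.2) at $p_n/q_n$.

Suppose $A$ is not homotopic to a constant. The product in (3.2), as a function of $x_0$, is then a loop of nonzero degree in $SL_2(\mathbb R)$. At some $x_0$ its polar decomposition is $R_{\pi/2}S$ with $S$ symmetric, and such a matrix has trace zero. So we take $A^{(n)}=A$.

Suppose instead that $A$ has the form (1.1). Given $\varepsilon>0$, choose a finitely supported unit vector $\psi$ with $\|(H-E)\psi\|<\varepsilon$. Consider the operator with potential $v(jp_n/q_n)$ on sequences satisfying $\psi(j+q_n)=i\psi(j)$. It is self-adjoint for the $\ell^2$ norm over one period. For large $n$, the extension of $\psi$ to such a sequence shows that it has an eigenvalue within $2\varepsilon$ of $E$. Hence there are eigenvalues $E_n\to E$. At $E_n$ the transfer matrix over one period has eigenvalues $\pm i$, so its trace is zero. We take for $A^{(n)}$ the cocycle (1.1) at $E_n$.

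Next we choose the frequencies. For the first statement, let $\omega_n$ be any irrational number with

$$0<q_n\omega_n-p_n\le e^{-15bq_n}.$$

For the second, take $b$ with $15b<\beta(\omega)$. Pass to a subsequence along which $q_{n+1}\ge e^{15bq_n}$ and $q_n\omega-p_n$ has constant sign. The map $(x,y)\mapsto(-x,-y)$ conjugates $T_\omega$ to $T_{-\omega}$. So, after replacing $(\omega,A(x))$ by $(-\omega,A(-x))$ if necessary, the sign is positive. Then (3.1) holds with $\omega_n=\omega$.

It remains to check (4.1). Let $0<2\varepsilon<b-L$. For a continuous cocycle over a uniquely ergodic map, $\limsup_m m^{-1}\log\|A_m(x)\|\le L$ holds uniformly in $x$ (Furman [8]). Fix $m_0$ with $\|A_{m_0}(x)\|<e^{m_0(L+\varepsilon)}$ for all $x$. For large $n$ the same bound holds for $A^{(n)}$ at frequency $\omega_n$, by continuity. Submultiplicativity then gives (4.1) with $L'=L+2\varepsilon$.

Let $\mathcal A^{(n)}$ be the cocycle given by Proposition 9 for $A^{(n)}$, $p_n/q_n$ and $\omega_n$. It does not depend on $\varepsilon$. We have $\|\mathcal A^{(n)}-\mathcal A\|_\rho\to0$, so $\mathcal A^{(n)}$ is invertible for large $n$, and

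$$\limsup_nL(\omega_n,\mathcal A^{(n)})\le\tfrac12(L+\log\mu)+\varepsilon .$$

Since $\varepsilon$ is arbitrary, (1.2) follows. ∎
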